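\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\nsl}{\gamma^\mu\nabla_\mu}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\rtt}{\sqrt{\tfrac23}\,}
\newcommand{\rth}{\sqrt{\tfrac32}\,}

\title{Brane-induced supersymmetry breaking\\ with back-reacting $F$-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the super-Higgs problem for five-dimensional supergravity on a warped interval, allowing bulk matter, brane superpotentials and brane $F$-terms with their full classical back-reaction. Every Kaluza-Klein gravitino obeys the Deser-Zumino relation with its own goldstino. The physical spin-$1/2$ masses are the eigenvalues of one explicit first-order operator, after removal of the goldstino eigenvalues, which equal twice the gravitino masses. In pure supergravity we count the uneaten fermions and show that all of them have mass exactly $2/L$, where $L$ is the $AdS_4$ radius, however strongly supersymmetry is broken. With bulk matter, we bound the difference between the pseudo-goldstino mass and $2m_{3/2}$ in terms of the fraction of the goldstino that lies in the bulk.
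\end{abstract}

\section{Introduction}

An extra dimension makes it possible to break supersymmetry in several places at once. Each place supplies a would-be goldstino, and so does the fifth component of the gravitino. To know the light spectrum, one must find out which combinations are eaten and what masses the others acquire.

Bagger, Feruglio and Zwirner \cite{bfz} answered this question for minimal supergravity on a flat $S^1/Z_2$, with constant superpotentials on two tensionless branes. They obtained the whole Kaluza-Klein spectrum and related it to a Scherk-Schwarz twist \cite{ss}. (See also \cite{mno,ddp}, and \cite{gp,bbtw,br} for warped models.) They left open the case of $F$- and $D$-terms on the branes, in which the goldstinos involve brane fields and the tensions warp the bulk.

Two later papers come closest to that case. Bagger and Belyaev \cite{bb} coupled brane goldstinos to pure $AdS_5$ supergravity, back-reaction included. Their reduction keeps one gravitino and its goldstino and leaves out the other light spin-$1/2$ fields. Benakli and Moura \cite{bm} studied those fields, the pseudo-goldstinos, but took the bulk and both branes to be flat. Four-dimensional effective theories give pseudo-goldstinos the mass $2m_{3/2}$ in the simplest models \cite{cnt}, and quite different masses in warped or almost no-scale ones \cite{cmm,cdt}. Complete fermion towers are known for various compactifications without boundaries \cite{cv,ber}.

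In this paper we keep all the fermions and all of the back-reaction. The bulk may contain any matter and gauging, and the four-dimensional slices may be Minkowski, anti-de Sitter or de Sitter. We work at tree level, with two-derivative actions and without brane kinetic terms for the bulk fields. There is no expansion in the $F$-terms, in the warping, or in the ratio of $m_{3/2}$ to the Kaluza-Klein scale.

We obtain three results. First, we reduce the five-dimensional fermion equations to decoupled four-dimensional super-Higgs systems and free spin-$1/2$ fields, all of positive norm (section~\ref{sec:sh}). The spectrum of \cite{bfz} is the simplest special case. Second, we find the spin-$1/2$ spectrum of pure supergravity in closed form, eqs.~(\ref{count}) and (\ref{exact}). This completes the reduction of \cite{bb}. It also shows that, once back-reaction is included, the pseudo-goldstino masses depend only on the four-dimensional curvature. Third, for general bulk matter we prove an error bound for the relation $m_{1/2}=2m_{3/2}$, eq.~(\ref{second}).

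\section{The bulk action and its field equations}

We consider a solution of the bosonic field equations with metric
\begin{equation}
ds^2=e^{2A(z)}\left(g_{\mu\nu}dx^\mu dx^\nu+dz^2\right),\qquad 0\le z\le\ell ,
\end{equation}
where $g_{\mu\nu}$ is maximally symmetric, $R_{\mu\nu}=3H^2g_{\mu\nu}$. For $AdS_4$, $H^2=-1/L^2$. The scalars depend only on $z$, and the vectors have at most Wilson lines. The background is smooth on the closed interval and need not be supersymmetric. All masses refer to $g_{\mu\nu}$.

The fermions are $2J$ symplectic Majorana gravitinos $\psi_M$, with $J=1$ for eight supercharges, and any number of spin-$1/2$ fields $\lambda$. Their quadratic Lagrangian has the standard form (see e.g.\ \cite{cd})
\begin{align}
2{\cal L}_{bulk}/e_5={}&-\ov\psi_M\Gamma^{MNP}{\cal D}_N\psi_P
-\ov\lambda\left(\Gamma^M\nabla_M+e^{-A}m_\lambda\right)\lambda
+\left(e^{-A}\,\ov\lambda\,\Gamma^M n\,\psi_M+{\rm h.c.}\right),
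\label{lbulk}\\
{\cal D}_M={}&\nabla_M+\tfrac12e^{-A}\,w\,\Gamma_M .\nonumber
\end{align}
Because the background is a solution, the fermion field equations are invariant under
\begin{equation}
\delta\psi_M={\cal D}_M\epsilon,\qquad \delta\lambda=e^{-A}n\,\epsilon .
\label{susy}
\end{equation}
The form (\ref{lbulk}) and the invariance (\ref{susy}) are all that we shall use. The Hermitian matrix $w(z)$ comes from the gauging. The shift matrix $n(z)$ contains the gauging and the scalar gradients. We remove the Wilson lines and composite connections by using parallel internal frames along $z$.

Our signature is mostly plus, $\ov\psi=i\psi^\dagger\gamma^0$, and $\Gamma^M=e^{-A}(\gamma^\mu,\gamma_5)$ with $\gamma_5^2=1$. Coefficients such as $n$ and $m_\lambda$ have the form $X=X_1+\gamma_5X_2$, where $X_{1,2}$ act on internal indices. We write
\begin{equation}
\wt X=X_1-\gamma_5X_2,\qquad \ov X=\wt X^\dagger,\qquad\hbox{so that}\qquad \gamma^\mu X=\wt X\gamma^\mu .
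\end{equation}
Reality of the action requires $\ov m_\lambda=m_\lambda$. With $a=dA/dz$, we define
\begin{equation}
B=w+a\gamma_5,\qquad D=\gamma_5\partial_z+\tfrac32w,\qquad T=D-B .
\end{equation}
The formal adjoints are $D^\dagger=\wt D$ and $T^\dagger=\wt D-B$.

We now rescale $(\psi_M,\epsilon)\to e^{-A}(\psi_M,\epsilon)$ and $\lambda\to e^{-2A}\lambda$. From here on, $\nabla_\mu$ is the derivative of $g_{\mu\nu}$. The transformations become
\begin{equation}
\delta\psi_\mu=\nabla_\mu\epsilon+\tfrac12\gamma_\mu B\epsilon,\qquad
\delta\psi_z=\gamma_5T\epsilon,\qquad \delta\lambda=n\epsilon ,
\label{susy2}
\end{equation}
and the field equations are
\begin{align}
\gamma^{\mu\nu\sigma}\nabla_\nu\psi_\sigma-\gamma^{\mu\nu}D\psi_\nu
+\gamma^{\mu\nu}\gamma_5\nabla_\nu\psi_z-\tfrac32\gamma^\mu\gamma_5B\psi_z+\gamma^\mu n^\dagger\lambda&=0,\label{e1}\\
\gamma^{\mu\nu}\nabla_\mu\psi_\nu-\tfrac32\gamma^\mu B\psi_\mu+\ov n\lambda&=0,\label{e2}\\
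\left(\nsl+\gamma_5\partial_z+m_\lambda\right)\lambda-\gamma^\mu n\psi_\mu-\gamma_5n\psi_z&=0 .\label{e3}
\end{align}
Inserting (\ref{susy2}) in (\ref{e2}), and using $\gamma^{\mu\nu}\nabla_\mu\nabla_\nu=-3H^2$, gives an identity that we shall need:
\begin{equation}
\ov n\,n=3\left(w^2-a^2+H^2\right).
\label{fried}
\end{equation}

\section{Brane action and boundary conditions}

The branes are labelled $i=0,\pi$ and sit at $z_0=0$ and $z_\pi=\ell$, with outward normals $s_0=-1$ and $s_\pi=+1$. We drop the label when no confusion can arise.

On each brane the orbifold parity is $\gamma_5Q$, where $Q$ is a Hermitian matrix with $Q^2=1$, compatible with the reality conditions. We set
\begin{equation}
\Pi_\pm=\tfrac12(1\pm\gamma_5Q),\qquad \psi^\pm_\mu=\Pi_\pm\psi_\mu,\qquad \wt\Pi_\pm=\Pi_\mp .
\end{equation}
The $Q=+1$ eigenspace $E_i\subset{\mathbb C}^{2J}$ has dimension $J$. Projectors $\Pi^\lambda_\pm$ of the same type define $\lambda^\pm$. The projectors on the two branes are unrelated.

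Each brane carries finitely many Majorana fermions $\chi$. We add to the action $\int d^4x\sqrt{-g}\,{\cal L}_i$, where
\begin{align}
2{\cal L}_i={}&-s\,\ov{\psi^+_\mu}\gamma^{\mu\nu}\gamma_5\psi^-_\nu+s\,\ov{\lambda^+}\gamma_5\lambda^-
-\ov\chi\left(\nsl+m_\chi\right)\chi\nonumber\\
&+\left(\ov\chi\gamma^\mu F\psi_\mu-\ov\chi\,Y\lambda+{\rm h.c.}\right).
\label{lbrane}
\end{align}
Here $F=F\Pi_+$, $Y=Y\Pi^\lambda_+$ and $\ov m_\chi=m_\chi$. The first two terms make the total action real. The matrix $F$ collects the $F$- and $D$-terms of the brane. Varying the barred fields on the brane gives
\begin{align}
\psi^-_\mu&=\tfrac s3\,\gamma_\mu\gamma_5F^\dagger\chi,\label{bc1}\\
\lambda^-&=s\,\gamma_5\ov Y\chi,\label{bc2}\\
\left(\nsl+m_\chi\right)\chi+Y\lambda&=\gamma^\mu F\psi_\mu .\label{bc3}
\end{align}

Brane superpotentials are already included. A gravitino mass term on the brane adds to (\ref{bc1}) a constant matrix times $\psi^+_\mu$, which tilts the subspace $E_i$. If $\widehat\Pi_\pm$ are the projectors of the tilted subspace, eqs.~(\ref{bc1}) and (\ref{bc3}) regain their form with
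\begin{equation}
\Pi_\pm\to\widehat\Pi_\pm,\qquad F\to F\widehat\Pi_+,\qquad
m_\chi\to m_\chi-\tfrac{4s}3\,\wt F\,\widehat\Pi_+\gamma_5F^\dagger .
\end{equation}
The new mass still obeys $\ov m_\chi=m_\chi$, because $\wt FF^\dagger=0$. A brane mass for $\lambda^+$ is absorbed in the same way.\footnote{A brane term mixing $\lambda^+$ with $\gamma^\mu\psi^+_\mu$ is excluded when the transformation laws are non-singular. It would put a term $\nsl\epsilon$, which nothing could cancel, into the variation of (\ref{bc2}).}

Spontaneous breaking means that (\ref{bc1})--(\ref{bc3}) are invariant under (\ref{susy2}), together with $\delta\chi=F\epsilon$, for all $\epsilon$ such that $\Pi_-\epsilon=0$ on the branes. This gives three conditions, one for each equation:
\begin{align}
F^\dagger F&=\tfrac32\,s\,\gamma_5\,\Pi_+B\,\Pi_+,\label{w1}\\
\Pi^\lambda_-\,n\,\Pi_+&=s\,\gamma_5\ov YF,\label{w2}\\
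m_\chi F+Yn\,\Pi_+&=2\wt FB\,\Pi_+ .\label{w3}
\end{align}
They express the junction conditions for the metric and the bulk scalars, and the stationarity of the brane potential. By (\ref{w1}), $F$ vanishes if $a=w=0$. Thus the back-reaction cannot be discarded without losing local supersymmetry.

For pure minimal supergravity, eqs.~(\ref{bc1}), (\ref{w1}) and (\ref{w3}) are the conditions found in \cite{bb}, written with the tilted projectors. In the notation of that paper, with $A=0$ on the brane, $v^2=8(1+|\alpha|^2)|F|^2$.

\section{The super-Higgs effect}
\label{sec:sh}

We first remove the kinetic mixing between $\psi_\mu$ and $\psi_z$, by the shift used in flat space in \cite{mno,ddp}:
\begin{equation}
\psi_z=\rtt\gamma_5\rho,\qquad \psi_\mu=\Psi_\mu-\tfrac1{\sqrt6}\gamma_\mu\rho .
\label{shift}
\end{equation}
A transformation whose parameter vanishes on the branes leaves the brane values of $\psi_\mu$, $\lambda$ and $\chi$ unchanged. It shifts that of $\rho$ by $\sqrt{3/2}\,\gamma_5\partial_z\epsilon$, which is arbitrary. We may therefore impose the first of the following conditions, the second being (\ref{bc2}):
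\begin{equation}
\Pi_+\rho=-\rtt s\,\gamma_5F^\dagger\chi,\qquad \Pi^\lambda_-\lambda=s\,\gamma_5\ov Y\chi .
\label{dom}
\end{equation}
Eq.~(\ref{bc1}) then says simply that $\Pi_-\Psi_\mu=0$ on the branes.

We collect the spin-$1/2$ fields in $\Lambda=(\rho,\lambda,\chi_0,\chi_\pi)$, with norm
\begin{equation}
\|\Lambda\|^2=\int_0^\ell dz\left(|\rho|^2+|\lambda|^2\right)+|\chi_0|^2+|\chi_\pi|^2 ,
\label{norm}
\end{equation}
and define two operators,
\begin{equation}
G\epsilon=\begin{pmatrix}\rth T\epsilon\\[1mm] n\epsilon\\[1mm] F_i\,\epsilon(z_i)\end{pmatrix},
\qquad
M\Lambda=\begin{pmatrix}
-(2\gamma_5\partial_z+w)\rho+\rtt(2n^\dagger-\ov n)\lambda\\[1mm]
(\gamma_5\partial_z+m_\lambda)\lambda+\rtt(2\wt n-n)\rho\\[1mm]
m_{\chi i}\,\chi_i+Y_i\lambda(z_i)+2\rtt\wt F_i\,\rho(z_i)
\end{pmatrix}.
\label{GM}
\end{equation}
The operators $D$ and $G$ act on functions with $\Pi_-\epsilon=0$ on the branes, and $M$ acts on those obeying (\ref{dom}). We show in the appendix that $\wt D$ and $\wt M$, with the tilded boundary conditions, are exactly the adjoints of $D$ and $M$. We also show that, when (\ref{dom}) holds, the adjoint of $G$ has no boundary term:
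\begin{equation}
G^\dagger\Lambda=\rth T^\dagger\rho+n^\dagger\lambda .
\label{Gdag}
\end{equation}
Finally, we show there that eqs.~(\ref{e1})--(\ref{e3}) and (\ref{bc3}) are equivalent to
\begin{equation}
\gamma^{\mu\nu\sigma}\nabla_\nu\Psi_\sigma-\gamma^{\mu\nu}D\Psi_\nu+\gamma^\mu G^\dagger\Lambda=0,
\qquad
\left(\nsl+M\right)\Lambda=\gamma^\mu G\Psi_\mu ,
\label{normal}
\end{equation}
with canonical kinetic terms for $\Psi_\mu$ and $\Lambda$. The transformations read
\begin{equation}
\delta\Psi_\mu=\nabla_\mu\epsilon+\tfrac12\gamma_\mu D\epsilon,\qquad \delta\Lambda=G\epsilon .
\label{susy3}
\end{equation}

By (\ref{w1}), on each brane
\begin{equation}
\Pi_+\rth T\epsilon=\rth\Pi_+D\epsilon-\rtt s\,\gamma_5F^\dagger F\epsilon .
\end{equation}
Together with (\ref{w2}), this shows that $G\epsilon$ obeys (\ref{dom}) exactly when $\Pi_+D\epsilon=0$ on the branes. The residual gauge parameters therefore form the domain of $D^\dagger D$.

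We now insert (\ref{susy3}) in (\ref{normal}) and use $\gamma^{\mu\nu\sigma}\nabla_\nu\nabla_\sigma=-\frac32H^2\gamma^\mu$. The terms with one derivative $\nabla_\mu\epsilon$ cancel. The remaining terms give two operator identities on the domain of $D^\dagger D$:
\begin{equation}
G^\dagger G=\tfrac32\left(D^\dagger D+H^2\right),\qquad MG=2\,\wt G\,D .
\label{ward}
\end{equation}
The brane component of the second identity is (\ref{w3}). These are the analogues, for the full tower and its boundary conditions, of the Ward identities of four-dimensional supergravity \cite{dz,cgp}.

To find the mass eigenstates we restrict to left-handed profiles, $\gamma_5=+1$, so that each Majorana fermion is counted once. The reality conditions define a pointwise antiunitary map $u\to u^*$ between left- and right-handed profiles. Set $\sD u=(Du)^*$ and $\sM v=(Mv)^*$. These antilinear operators are the Majorana mass matrices. They are symmetric, $\langle v_1,\sM v_2\rangle=\langle v_2,\sM v_1\rangle$, and (\ref{ward}) becomes
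\begin{equation}
G^\dagger G=\tfrac32\left(\sD^2+H^2\right),\qquad \sM\,G=2\,G\,\sD .
\label{ward2}
\end{equation}
Both $\sD$ and $\sM$ are self-adjoint for the real part of the scalar product. They have compact resolvent, since they are regular first-order systems on a finite interval. They also anticommute with $i$. Hence each has a complete orthonormal set of eigenvectors with discrete non-negative eigenvalues.

Let $\sD u_k=m_ku_k$, with $m_0\le m_1\le\dots$. By the first identity in (\ref{ward2}), the vectors $Gu_k$ are mutually orthogonal. Their squared norms are
\begin{equation}
{\cal F}_k^2=\tfrac32\left(m_k^2+H^2\right)
=\int_0^\ell dz\left(\tfrac32|Tu_k|^2+|nu_k|^2\right)+\sum_i|F_iu_k(z_i)|^2 .
\label{DZ}
\end{equation}
For ${\cal F}_k\ne0$, put $g_k=Gu_k/{\cal F}_k$. The second identity gives
\begin{equation}
\sM g_k=2m_k\,g_k .
\label{twice}
\end{equation}
We complete the $g_k$ to an orthonormal eigenbasis with vectors $v_j$, where $\sM v_j=\mu_jv_j$. Each $v_j$ is orthogonal to every $Gu_k$, so $G^\dagger v_j=0$.

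We expand $\Psi_\mu=\sum\Psi^k_\mu u_k$ and $\Lambda=\sum\zeta^kg_k+\sum\xi^jv_j$. The fields obey the boundary conditions of $D$ and $M$, so we can project (\ref{normal}) on the modes without boundary terms. In terms of four-dimensional Majorana fields,
\begin{align}
\gamma^{\mu\nu\sigma}\nabla_\nu\Psi^k_\sigma-m_k\gamma^{\mu\nu}\Psi^k_\nu+{\cal F}_k\gamma^\mu\zeta^k&=0,\nonumber\\
\left(\nsl+2m_k\right)\zeta^k&={\cal F}_k\gamma^\mu\Psi^k_\mu,\label{modes}\\
\left(\nsl+\mu_j\right)\xi^j&=0 .\nonumber
\end{align}
The $\xi^j$ are gauge invariant, while $\delta\zeta^k={\cal F}_k\epsilon^k$. The residual transformation $\epsilon=-(G^\dagger G)^{-1}G^\dagger\Lambda$, with the inverse taken on the complement of $\ker G$, sets every $\zeta^k$ to zero. This is the unitary gauge.

We have reached our first result. \emph{The gravitino masses are the eigenvalues $m_k$ of $\sD$. Each gravitino with ${\cal F}_k\neq0$ eats the goldstino $g_k$ and obeys the Deser-Zumino relation (\ref{DZ}). The physical spin-$1/2$ masses are the eigenvalues of $\sM$ that remain after deleting one eigenvalue $2m_k$ for each such gravitino. None of these fermions is a ghost.} The levels with ${\cal F}_k=0$ have no goldstino and correspond to the unbroken supersymmetries, whose number is $J_0=\dim\ker G$.

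The non-locality found in \cite{bfz} persists in the following form. The bulk part of $g_k$ solves the homogeneous first-order system (\ref{twice}), so if it vanishes at one point it vanishes everywhere. In that case (\ref{dom}) gives $F_i^\dagger F_iu_k(z_i)=0$, and hence $g_k=0$. Every goldstino is therefore non-zero at every point of the interval.

\section{Pure supergravity and Scherk-Schwarz breaking}

We now set $n=0$. This covers pure supergravity, gauged or not, and any theory whose scalars sit at a maximally supersymmetric five-dimensional vacuum.

Let $r_i$ be the rank of $F_i$ on $E_i$, that is, the number of goldstinos on brane $i$. Eqs.~(\ref{w2}) and (\ref{w3}) reduce to $\ov YF=0$ and $m_\chi F=2\wt FB\Pi_+$. It follows from (\ref{GM}) and (\ref{dom}) that $\lambda$ and the brane fermions orthogonal to the range of $F$ form a separate block, which does not mix with the gravitinos. We leave these spectators aside. By (\ref{Gdag}), the remaining physical states are the solutions of
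\begin{equation}
T^\dagger\rho=0,\qquad \rth s_i\,\Pi_+\rho(z_i)+F_i^\dagger\chi_i=0,\qquad \chi_i\in{\rm range}\,F_i .
\label{phys}
\end{equation}

The differential equation has $2J$ independent solutions. The boundary conditions are thus a linear map from a space of dimension $2J+r_0+r_\pi$ to $E_0\oplus E_\pi$, which has dimension $2J$. A pair $(e_0,e_\pi)$ is orthogonal to the image of this map if and only if $F_ie_i=0$ and $\rho(0)^\dagger e_0=\rho(\ell)^\dagger e_\pi$ for every solution $\rho$. Now $\rho^\dagger u$ is independent of $z$ whenever $Tu=0$. So the last condition says that $e_0$ and $e_\pi$ are the boundary values of a single solution of $Tu=0$. The cokernel is therefore $\ker G$, and the number of uneaten Majorana fermions is
\begin{equation}
\boxed{\;N_{1/2}=r_0+r_\pi+J_0\;}
\label{count}
\end{equation}

Their masses can be found without solving (\ref{phys}). The identity
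\begin{equation}
-(2\gamma_5\partial_z+w)=2\left(T^\dagger-\wt B\right)
\label{key}
\end{equation}
shows that $M$ acts on the bulk profile of a physical state by multiplication, $\rho\to-2\wt B\rho$. The image is a physical state of the opposite chirality. Acting twice and using (\ref{fried}), we obtain for a mass eigenstate
\begin{equation}
\mu^2\rho=4(w+a)(w-a)\rho=-4H^2\rho .
\end{equation}
Moreover $\rho\ne0$, since otherwise (\ref{phys}) would force $\chi_i=0$. Hence
\begin{equation}
\boxed{\;m_{1/2}=\frac2L\quad(AdS_4),\qquad\quad m_{1/2}=0\quad({\rm Minkowski})\;}
\label{exact}
\end{equation}
This is our second result. \emph{In pure supergravity there are exactly $r_0+r_\pi+J_0$ uneaten fermions apart from the spectators. All have the mass (\ref{exact}), for any superpotentials, $F$-terms and Wilson lines.}

De Sitter slices do not occur. For $H^2>0$ there can be no uneaten fermion, so $F_i=0$. Then (\ref{w1}) gives $e^\dagger we=-a$ for a unit vector $e\in E_i$, which contradicts $w^2=a^2-H^2$.

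The value $2/L$ is the mass of the goldstino of rigid $AdS_4$ supersymmetry \cite{zum,bh}. One would expect it for weak breaking, where $m_{3/2}\simeq1/L$ and it agrees with $2m_{3/2}$. Eq.~(\ref{exact}) shows that it stays fixed as the gravitino becomes heavy.

\medskip

We illustrate these results in minimal supergravity, where $E_i$ is spanned by a unit vector $e_i\in{\mathbb C}^2$. Take first $a=w=0$ and $\ell=\pi R$. The superpotentials $P_{0,\pi}$ of \cite{bfz} correspond to $e_0\propto(1,-\alpha_0)$ and $e_\pi\propto(1,\alpha_\pi)$, with $\alpha_i=\kappa^3\ov P_i/2$. Choose phases so that $e_\pi=e_0\cos\vartheta+e_0^\perp\sin\vartheta$. The gravitino profiles obey $-u''=m^2u$, with $u\parallel e_i$ and $u'\perp e_i$ on the branes. Writing $u=c_1e_0\cos mz+c_2e_0^\perp\sin mz$, we find $\sin^2m\ell=\sin^2\vartheta$. The masses are
\begin{equation}
m=\frac1R\left|k+\frac\vartheta\pi\right|,\quad k\in{\mathbb Z},\qquad
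\sin\vartheta=\frac{|\alpha_0+\alpha_\pi|}{\sqrt{(1+|\alpha_0|^2)(1+|\alpha_\pi|^2)}} .
\label{flat}
\end{equation}
For real $P_i$ this is the spectrum of \cite{bfz}. Eqs.~(\ref{count}) and (\ref{exact}) give one massless spin-$1/2$ fermion if $P_0=-P_\pi$ and none otherwise, again as in \cite{bfz}.

Next take a bulk $AdS_5$ of radius $L_5$, sliced by $AdS_4$:
\begin{equation}
e^A=\frac{L_5}{L\cos\theta},\qquad a=\frac{\tan\theta}L,\qquad w=\frac{\sigma^3}{L\cos\theta},\qquad
\theta=\theta_0+\frac zL ,
\end{equation}
with the branes at $-\pi/2<\theta_0<\theta_\pi<\pi/2$. Put $q_i=e_i^\dagger\sigma^3e_i$. Eq.~(\ref{w1}) and, for $F_i\ne0$, eq.~(\ref{w3}) give
\begin{equation}
|F_i|^2=\frac{3s_i\,(\sin\theta_i+q_i)}{2L\cos\theta_i},\qquad
|m_{\chi i}|=\frac{2\sqrt{1-q_i^2}}{L\cos\theta_i} .
\end{equation}
These are the $AdS_4$ vacua of the action of \cite{bb}. For $F_0=F_\pi=0$ we recover the radion fermion of the detuned model \cite{br}, which is eaten when supersymmetry is broken.

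For $q_i=0$ and $\theta_\pi=-\theta_0>0$, both branes carry an $F$-term and two fermions survive. They are the two states omitted in \cite{bb}. Both have mass $2/L$, even though the brane masses $|m_{\chi i}|$ diverge as $\theta_\pi\to\pi/2$. Suppose further that $e_0\perp e_\pi$. Since $D$ differs from the flat operator by the bounded term $\frac32w$, eq.~(\ref{flat}) implies
\begin{equation}
m_0L\ \ge\ \frac\pi{4\theta_\pi}-\frac3{2\cos\theta_\pi} .
\end{equation}
The ratio $m_{1/2}/m_{3/2}$ therefore tends to zero as $\theta_\pi\to0$.

We can now say how far the equivalence with a Scherk-Schwarz twist extends. A $z$-dependent rotation of the gravitinos aligns $E_\pi$ with $E_0$, at the price of rotating $w$ and introducing a bulk connection \cite{bfz,bbtw}. This disposes of the superpotentials. It cannot dispose of the $F$-terms, a difficulty already noticed in \cite{bm}. By (\ref{count}), the integer $N_{1/2}-J_0$ vanishes for any twist alone, and is positive as soon as a brane has an $F$-term.

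\section{Pseudo-goldstinos with bulk matter}

When $n\ne0$, as happens if bulk scalars stabilize the radius, the spin-$1/2$ masses depend on the model. Eq.~(\ref{twice}) nevertheless constrains them.

Let $g_0$ be the goldstino of the lightest gravitino, whose mass is $m_{3/2}=m_0$. Let $p_0$, $p_\pi$ and $p_b$ be the contributions of the two branes and of the bulk to $\|g_0\|^2=1$. We assume $p_0,p_\pi>0$ and define
\begin{equation}
\Delta^2=\frac{4p_b}{\ell^2}\left(\frac1{p_0}+\frac1{p_\pi}\right).
\end{equation}

As in \cite{ppw}, we build a trial state by multiplying a known eigenvector by a coordinate. For a real function $f(z)$, let $fg_0$ have its bulk part multiplied by $f(z)$ and its brane parts by $f(z_i)$. This preserves (\ref{dom}). Only the derivatives in $M$ fail to commute with $f$, so
\begin{equation}
\sM(fg_0)=2m_0\,fg_0+f'\,(Kg_0)^*,\qquad K(\rho,\lambda,\chi_i)=(-2\rho,\lambda,0).
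\label{comm}
\end{equation}
Regard $|g_0|^2$, including its brane parts, as a probability distribution for $z$. Its variance obeys
\begin{equation}
{\rm Var}(z)\ \ge\ \min_x\left[p_0x^2+p_\pi(\ell-x)^2\right]=\frac{\ell^2p_0p_\pi}{p_0+p_\pi} .
\end{equation}
We choose $f=(z-\langle z\rangle)/\sqrt{{\rm Var}(z)}$. Then $v=fg_0$ is a unit vector orthogonal to $g_0$, and $d=\sM v-2m_0v$ satisfies
\begin{equation}
\|d\|\le\Delta,\qquad \langle v,d\rangle=0 .
\label{resid}
\end{equation}
To obtain the second relation, use (\ref{comm}) with $f^2$ in place of $f$, and the symmetry $\langle g_0,\sM(f^2g_0)\rangle=\langle f^2g_0,\sM g_0\rangle$.

Let $c_j$ and $d_j$ be the components of $v$ and $d$ along the eigenvectors of $\sM$ other than $g_0$. In this section $\mu_j$ denotes their eigenvalues, the heavy goldstinos included. Then $d_j=\mu_j\ov c_j-2m_0c_j$, and so
\begin{equation}
|d_j|\ \ge\ |\mu_j-2m_0|\,|c_j| .
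\label{dj}
\end{equation}
Hence some $\mu_j$ lies within $\Delta$ of $2m_0$. The heavy goldstinos have $\mu_j\ge2m_1$. Therefore, if $\Delta<2(m_1-m_0)$, there is a physical fermion with
\begin{equation}
|m_{1/2}-2m_{3/2}|\le\Delta .
\label{first}
\end{equation}

The error becomes quadratic when the bulk fermions are heavy. Suppose each brane carries a single fermion. Let $m_b$ be the lowest eigenvalue of the bulk part of $\sM$, with the brane fermions deleted and $\Pi_+\rho=\Pi^\lambda_-\lambda=0$ on the branes. Define
\begin{equation}
\omega=\min(m_b,2m_1)-2m_0 ,
\end{equation}
and assume $\omega>\Delta$.

Any three-dimensional subspace of the domain of $\sM$ contains a non-zero vector with $\chi_0=\chi_\pi=0$. Such a vector obeys $\|\sM\Lambda\|\ge m_b\|\Lambda\|$. So $\sM$ has at most two eigenvalues below $m_b$. One belongs to $g_0$. The other belongs to the state (\ref{first}), which we label $j=1$. All the rest have $\mu_j\ge2m_0+\omega$.

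We now adapt the argument of Temple and Kato \cite{kato}. Put $\eta=\sum_{j\ne1}|c_j|^2$. By (\ref{dj}) and $\Delta<\omega$, we have $\eta<1$. If $\eta=0$, then (\ref{resid}) gives $d_1=0$, and so $\mu_1=2m_0$. Otherwise define
\begin{equation}
y=\frac{|d_1|}{|c_1|}\ge|\mu_1-2m_0|,\qquad t^2=\frac1\eta\sum_{j\ne1}|d_j|^2\ge\omega^2 .
\end{equation}
Since $\|d\|^2=(1-\eta)y^2+\eta t^2<\omega^2$, we have $y<t$. The relation $\langle v,d\rangle=0$ and the Schwarz inequality give $(1-\eta)y\le\eta t$. Therefore
\begin{equation}
\|d\|^2-yt=(t-y)\left[\eta t-(1-\eta)y\right]\ge0 ,
\end{equation}
and $y\le\Delta^2/\omega$. This is our third result. \emph{If each brane carries one fermion and $\omega>\Delta$, exactly one physical spin-$1/2$ fermion is lighter than $2m_{3/2}+\omega$, and its mass obeys}
\begin{equation}
\boxed{\;|m_{1/2}-2m_{3/2}|\ \le\ \frac{4\,p_b}{\omega\,\ell^2}\left(\frac1{p_0}+\frac1{p_\pi}\right)\;}
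\label{second}
\end{equation}

The bulk fraction is itself controlled by the brane couplings. Let $\tau^2=\max_i\left(\frac23\|F_i\|^2+\|Y_i\|^2\right)$, and let $C$ be the maximum over $z$ of the norm of the non-derivative bulk part of $M$. We show in the appendix that, for $\omega>0$,
\begin{equation}
p_b\ \le\ \frac{\tau^2\left[4+(m_b+C)\ell\right]^2}{\ell\,\omega^2} .
\label{pb}
\end{equation}

Consider, for instance, any family of Minkowski vacua with $J=1$, $m_{3/2}\to0$ and $Y_i=O(F_i)$, in which $\ell$, $C$, $m_b$, $m_1$, $p_0$ and $p_\pi$ stay between fixed positive limits. Eq.~(\ref{DZ}) gives $|F_iu_0(z_i)|^2=\frac32p_im_0^2$. The normalized profile obeys $|u_0'|\le(\frac32\|w\|+m_0)|u_0|$, so it stays bounded away from zero. Thus $\tau=O(m_{3/2})$, and (\ref{second}) and (\ref{pb}) give
\begin{equation}
m_{1/2}=2m_{3/2}+O(m_{3/2}^2\,\ell) .
\end{equation}
This derives the relation of \cite{cnt} from five dimensions, with a bound on the error that includes all Kaluza-Klein modes. The large deviation in the warped example of \cite{cmm} arises with a radion much lighter than the gravitino, where no such gap is expected.

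\section{Conclusions and outlook}

We have described the super-Higgs effect on a warped interval with bulk matter, brane superpotentials and brane $F$-terms. The whole fermion spectrum follows from the operators $D$, $G$ and $M$ and the two identities (\ref{ward}). The junction conditions are what make the image of a residual gauge parameter satisfy the boundary conditions of $M$. For this reason the goldstinos separate exactly from the physical fermions once the back-reaction is kept.

The pseudo-goldstinos behave very differently in two regimes. In pure supergravity their number is given by (\ref{count}), and their mass is fixed by the four-dimensional curvature. When the bulk fermions are heavy, the mass lies close to $2m_{3/2}$, with the error (\ref{second}).

Our analysis takes the bosonic solution as given. It does not address the stability of that solution, and we have exhibited explicit vacua only in pure supergravity. Brane kinetic terms for the bulk fields would change the norm (\ref{norm}) and the boundary conditions, and need a separate treatment. It would also be interesting to know whether (\ref{exact}) survives loop corrections.

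\appendix
\section{Appendix}

We first derive (\ref{normal}). The gamma-matrix identities needed here, and in obtaining (\ref{e1})--(\ref{e3}), are
\begin{equation}
\gamma^{\mu\nu\sigma}\gamma_\sigma=\gamma_\sigma\gamma^{\sigma\mu\nu}=2\gamma^{\mu\nu},\qquad
\gamma^{\mu\nu}\gamma_\nu=\gamma_\nu\gamma^{\nu\mu}=3\gamma^\mu,\qquad
\gamma^\mu X\gamma_\mu=4\wt X .
\end{equation}
Substitute (\ref{shift}) in (\ref{e1}) and (\ref{e2}). In the first equation the terms $\gamma^{\mu\nu}\nabla_\nu\rho$ cancel. We obtain
\begin{align}
{\cal E}^\mu&\equiv\gamma^{\mu\nu\sigma}\nabla_\nu\Psi_\sigma-\gamma^{\mu\nu}D\Psi_\nu
+\gamma^\mu\left[\rth(\wt D-B)\rho+n^\dagger\lambda\right]=0,\\
{\cal E}&\equiv\gamma^{\mu\nu}\nabla_\mu\Psi_\nu-\tfrac32\gamma^\mu B\Psi_\mu-\rth\nsl\rho+\sqrt6\,\wt B\rho+\ov n\lambda=0 .
\end{align}
The first is the gravitino equation in (\ref{normal}). We replace the second by the combination ${\cal E}_\rho=\sqrt{2/3}\,(\frac12\gamma_\mu{\cal E}^\mu-{\cal E})$, which is
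\begin{equation}
{\cal E}_\rho=\nsl\rho+2(T^\dagger-\wt B)\rho+\rtt(2n^\dagger-\ov n)\lambda-\rth\gamma^\mu T\Psi_\mu=0 .
\end{equation}
By (\ref{key}), this is the $\rho$ component of (\ref{normal}). The $\lambda$ and $\chi$ components follow from (\ref{e3}) and (\ref{bc3}), using
\begin{equation}
\gamma^\mu n\psi_\mu+\gamma_5n\psi_z=\gamma^\mu n\Psi_\mu-\rtt(2\wt n-n)\rho,\qquad
\gamma^\mu F\psi_\mu=\gamma^\mu F\Psi_\mu-2\rtt\wt F\rho .
\end{equation}
In the action,
\begin{equation}
-\ov\psi_\mu{\cal E}^\mu-\ov\psi_z\gamma_5{\cal E}=-\ov\Psi_\mu{\cal E}^\mu-\ov\rho\,{\cal E}_\rho .
\end{equation}
So $\Psi_\mu$ and $\rho$ have canonical kinetic terms, as do $\lambda$ and $\chi$.

Next we check the adjoints. For $D$, integration by parts leaves $\sum_is\,\epsilon_1^\dagger\gamma_5\epsilon_2$. This vanishes for all $\epsilon_2$ with $\Pi_-\epsilon_2=0$ if and only if $\Pi_+\epsilon_1=0$, which is the tilded condition. For $G$, the boundary term in $\langle\Lambda,G\epsilon\rangle$ is
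\begin{equation}
\sum_i\left(\rth s\,\gamma_5\Pi_+\rho+F^\dagger\chi\right)^\dagger\epsilon ,
\end{equation}
which vanishes by (\ref{dom}). This proves (\ref{Gdag}).

For $M$, the bulk terms and the terms in $m_\chi$ cancel in the difference
\begin{align}
\langle\Lambda_1,M\Lambda_2\rangle-\langle\wt M\Lambda_1,\Lambda_2\rangle
=\sum_i\Big[&-2s\,\rho_1^\dagger\gamma_5\rho_2+s\,\lambda_1^\dagger\gamma_5\lambda_2
+\chi_1^\dagger\Big(Y\lambda_2+2\rtt\wt F\rho_2\Big)\nonumber\\
&-\Big(\wt Y\lambda_1+2\rtt F\rho_1\Big)^\dagger\chi_2\Big].
\end{align}
If $\Lambda_2$ obeys (\ref{dom}), the terms in $\chi_2$ cancel those in $\Pi_+\rho_2$ and $\Pi^\lambda_-\lambda_2$. What remains is
\begin{equation}
\sum_is\left[-2\Big(\Pi_-\rho_1-\rtt s\,\gamma_5\wt F^\dagger\chi_1\Big)^\dagger\gamma_5\,\Pi_-\rho_2
+\Big(\Pi^\lambda_+\lambda_1+s\,\gamma_5Y^\dagger\chi_1\Big)^\dagger\gamma_5\,\Pi^\lambda_+\lambda_2\right].
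\end{equation}
The boundary values $\Pi_-\rho_2$ and $\Pi^\lambda_+\lambda_2$ are unconstrained, and they are not bounded by the norm (\ref{norm}). Hence $\Lambda_1$ is in the domain of the adjoint if and only if both parentheses vanish. These are the tilded conditions (\ref{dom}), so $M^\dagger=\wt M$, domains included.

Finally we prove (\ref{pb}). Let $g_b=(\rho,\lambda)$ be the bulk part of $g_0$. By (\ref{dom}), the boundary values $h_i=(\Pi_+\rho,\Pi^\lambda_-\lambda)|_{z_i}$ satisfy $|h_i|\le\tau$. Let $h(z)$ interpolate linearly between them, and let $M_b$ be the bulk part of $M$. Then
\begin{equation}
\|h\|\le\tau\sqrt\ell,\qquad \|M_bh\|\le2\|h'\|+C\|h\|\le\frac{\tau\,(4+C\ell)}{\sqrt\ell} .
\end{equation}
The difference $g_b-h$ obeys the homogeneous boundary conditions that define $m_b$, and $\|M_bg_b\|=2m_0\|g_b\|$ by (\ref{twice}). Therefore
\begin{equation}
m_b\left(\|g_b\|-\|h\|\right)\ \le\ \|M_b(g_b-h)\|\ \le\ 2m_0\|g_b\|+\|M_bh\| .
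\end{equation}
Since $p_b=\|g_b\|^2$ and $m_b-2m_0\ge\omega$, this gives (\ref{pb}).

\end{document}
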